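# Static charges and rough electrodes in thin organic films: mean transit time in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean transit time of a carrier in a film with random static charges has been known only for a 1D model with Gaussian site energies. We find its thickness dependence for 3D hopping among point charges, with neither approximation. In a neutral film the 1D critical field and the exponential growth rate below it turn out to be exact, because the collecting electrode closes the deepest traps. The transition is different: the thickness divided by the mean time jumps at the critical field. For a charged film we obtain the mean time up to a bounded factor. The 1D symmetry between positive and negative backgrounds fails by a factor exponential in the thickness. We also show that electrode roughness alone produces no collapse of the mobility.

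## I. INTRODUCTION

Hopping transport in disordered organic materials is governed by the spatial correlation of site energies. For dipolar disorder this was shown by solving a 1D model [1], and 3D simulation confirmed the result [2].

Static charges give much stronger correlation. Dunlap and Novikov [3] found that the 1D mobility of a neutral medium then vanishes below a critical field. The same transition occurs for a particle in a random force field [4,5]. Novikov [6] included the conducting electrodes and calculated the disorder-averaged transit time $\langle t_L\rangle$ for a film of thickness $L$.

We measure lengths in lattice constants $a$ and energies in $kT$. Let $c_1,c_2,c_3$ be the first three cumulants of the charge in one cell, in units of $e$, and put

$$\lambda=\frac{e^2}{\varepsilon akT},\qquad F=\frac{eEa}{kT},\qquad F_c=2\pi\lambda^2c_2 .$$

For a thick neutral film and diffusion coefficient $D$, Ref. 6 gives

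$$\frac{\ln\langle t_L\rangle}{L}\to\frac{(F_c-F)^2}{4F_c}\quad(F<F_c),\qquad \frac{L}{\langle t_L\rangle}\to D(F-F_c)\quad(F>F_c).\tag{1}$$

For a charged film it gives, for either sign of $c_1$,

$$\ln\langle t_L\rangle=\frac\pi2\lambda|c_1|L^2-\frac{FL}{2}+\frac{F_cL}{4}+O(\ln L).\tag{2}$$

It also predicts a collapse of the mobility in strong fields when the electrodes are rough.

These results assume that the carrier stays on one line and that the energies are Gaussian. Later exact work has remained essentially one-dimensional, and 3D results have come mostly from simulation [7]. Roughness was reconsidered in connection with injection [8]. Sharp trapping transitions have been proved in several dimensions for independent disorder, notably by Fribergh and Hammond [9], but that independence is absent in a Coulomb landscape. We know of no 3D calculation of $\langle t_L\rangle$ for these films.

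Here we treat all three cases of Ref. 6 in 3D. The results are Eqs. (11) and (12) for the neutral film, Eq. (19) for the charged film, and Eq. (26) for rough electrodes. The main difficulty is that a 3D carrier chooses which sites to visit, and its choice is correlated with distant charges. Appendix B controls this correlation.

## II. CHARGE TRANSPORT IN A 3D INHOMOGENEOUS FILM

Transport sites are the points $x=(\rho,z)$ of $\mathbb Z^2\times\{0,\dots,L\}$. The centre $n$ of each unit cell independently holds a charge $q_n=\pm1$ with probability $c^\pm$ and is otherwise empty. We assume $0<c^++c^-<1$. The carrier energy is

$$V(x)=U(x)-Fz,\qquad U(x)=\lambda\sum_nq_n\,g(x,n).\tag{3}$$

Here $g$ is the potential of a unit charge between grounded planes $z=0$ and $z=L$, with $g\simeq1/|x-n|$ at short distance.

The carrier hops to nearest neighbours at the Miller–Abrahams rate $\min(1,e^{V(x)-V(y)})$ [10]. It starts at the origin, cannot enter $z<0$, and is absorbed at the collector $z=L$. Its mean lifetime for given charges is $t_L$, and angular brackets denote the average over charges. Forward rates are at most 1, so $t_L\ge L$.

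Throughout, $F>0$ is fixed and $L\to\infty$. The letters $C,\kappa$ denote positive constants, independent of $L$, that may change from line to line.

We use the equivalent resistor network [11], with site weights $w=e^{-V}$ and conductances $k(x,y)=\min(w(x),w(y))$. Let $p(x)$ be the probability of ever visiting $x$, and let $R(x)$ be the resistance from $x$ to the collector. Then

$$t_L=\sum_xp(x)w(x)R(x).\tag{4}$$

Removing bonds increases resistance, so any path $\gamma$ from $x$ to the collector gives

$$w(x)R(x)\le2\sum_{y\in\gamma}e^{V(y)-V(x)}.\tag{5}$$

We also need a stability property. The probability of reaching one set before another is a ratio of sums over spanning forests, and each term contains exactly one rate out of every site outside the two sets [12]. Hence, if the rates out of each such site $y$ change by at most a factor $e^{\pm\epsilon_y}$, the probability changes by at most a factor $\exp(\pm2\sum_y\epsilon_y)$. Infinite films follow as limits of finite boxes.

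## III. TRANSIT TIME FOR CHARGE-INDUCED DISORDER

### A. Statistics of the energy

Let $d=\min(z,L-z)$. Appendix A gives, for derivatives in either argument,

$$|\nabla^jg(x,n)|\le C_j|x-n|^{-j-1}e^{-|x-n|/L}.\tag{6}$$

It also gives, for $x,x'$ in one column with $z\le z'$,

$$\begin{aligned}\sum_ng(x,n)&=2\pi z(L-z)+O(1),\\ \sum_ng(x,n)g(x',n)&=4\pi z(L-z')/L+O(1),\\ \sum_ng(x,n)^3&=4\pi\ln(1+d)+O(1).\end{aligned}\tag{7}$$

Equation (6) implies $\sum_ng^4\le C$ and, for any two sites,

$$\sum_ng(x,n)g(y,n)\le CLe^{-|x-y|/2L},\qquad\sum_n[g(x,n)-g(y,n)]^2\le C|x-y|.\tag{8}$$

Take $X=\sum_i\nu_iU(x_i)$ with $\sum_i|\nu_i|$ bounded, and put $\phi_n=\sum_i\nu_ig(x_i,n)$. The $\phi_n$ are bounded, so Taylor's theorem gives

$$\ln\langle e^X\rangle=\lambda c_1\sum\phi_n+\tfrac12\lambda^2c_2\sum\phi_n^2+\tfrac16\lambda^3c_3\sum\phi_n^3+O(1).\tag{9}$$

For tails we use the bounded differences inequality [13]. If changing $q_n$ changes a function by at most $a_n$, a deviation $u$ from its mean has probability at most $2\exp(-2u^2/\sum a_n^2)$.

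As an example, let $\Xi$ be the sum of $|\nabla U-\langle\nabla U\rangle|$ over $j$ consecutive bonds of a straight line, where $\nabla$ denotes a bond difference. Equation (6) gives $\langle\Xi\rangle\le Cj$ and $\sum a_n^2\le Cj\ln2j$. Thus

$$\mathrm{Prob}(\Xi>Cj+u)\le2\exp[-\kappa u^2/(j\ln2j)].\tag{10}$$

Finally, $|U|\le CL^2$ and $|\nabla V|\le CL$ in every configuration. A straight run to the collector therefore has probability at least $e^{-CL^2}$. From any site, the mean lifetime and the mean number of hops are at most $e^{CL^2}$.

### B. Neutral film

Let $c^+=c^-$, so that $c_1=c_3=0$. We prove that

$$\lim_{L\to\infty}\frac{\ln\langle t_L\rangle}{L}=\frac{(F_c-F)^2}{4F_c}\qquad(F\le F_c),\tag{11}$$

$$\liminf_{L\to\infty}\frac{L}{\langle t_L\rangle}\ge\frac{\kappa}{1+F}\qquad(F>F_c),\tag{12}$$

where **$\kappa$ does not depend on $F$**. The 1D critical field is therefore exact, but the velocity $L/\langle t_L\rangle$ jumps there, in contrast to Eq. (1).

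Let $\mathcal N_z$ be the sum of $\langle p(x)\rangle$ over the plane $z<L$. Then $\mathcal N=\sum_z\mathcal N_z$ is the mean number of distinct sites visited. We use two estimates from Appendix B.

First, let $X(x)=\sum_i\nu_iU(x+y_i)$ have at most three terms, with $\sum\nu_i=0$, $\sum|\nu_i|\le4$ and $|y_i|\le r$, where $r\ge1$. For any set of sites $x$,

$$\sum_x\langle p(x)e^{X(x)}\rangle\le Cr^C\mathcal N\,\sup_x\langle e^{X(x)}\rangle.\tag{13}$$

Second, for large $L$,

$$\mathcal N\le C(1+F)L,\qquad\mathcal N_z\le CL^{2/3}.\tag{14}$$

The constants in both estimates are the same for all $F\ge F_c$.

**Upper bound.** Equations (7) and (9) give, for $|\theta|\le2$,

$$\ln\left\langle e^{\theta[U(x+j\hat z)-U(x)]}\right\rangle=\theta^2F_c\,j(1-j/L)+O(1).\tag{15}$$

Let $S(x)=\sum_{j\ge0}e^{V(x+j\hat z)-V(x)}$, where the sum runs to the collector. Using the straight path in Eq. (5), we get

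$$\langle t_L\rangle\le2\sum_x\langle pS\rangle\le C\mathcal N\sum_{j\le L}(1+j)^Ce^{(F_c-F)j-F_cj^2/L}.\tag{16}$$

Maximizing the exponent proves the upper bound in Eq. (11). It also settles the case $F=F_c$.

**The jump.** The sum in Eq. (16) diverges as $F\downarrow F_c$. To avoid this we offer the carrier two paths.

Fix $F>F_c$ and an integer $J$. The path $\gamma_\pm$ follows a staircase through $x+(\pm j,0,j)$ for $j\le J$, and then runs straight to the collector. Split its sum in Eq. (5) into the staircase part $A_\pm$ and the remainder $B_\pm$. Call $x$ *exceptional* if $d\le(4J)^3$ or $\max B_\pm>1$. At all other sites,

$$wR\le2+2\sqrt{A_+A_-}\le2+2\sum_{y_+,y_-}e^{\frac12V(y_+)+\frac12V(y_-)-V(x)}.$$

Let the staircase site $y_\pm$ lie $j_\pm$ planes beyond $x$, and put $j=j_++j_-$. By Eq. (9) and Eq. (A1), the logarithm of the average of one term is

$$\frac{F_c}{2}\left[\sqrt2\,j-\tfrac12\sqrt{2j_+^2+2j_-^2}\right]-\frac{Fj}{2}+O(1)\le-\frac j2\left[F-\left(\sqrt2-\tfrac12\right)F_c\right]+O(1).\tag{17}$$

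Since $\sqrt2-\tfrac12<1$, Eq. (13) bounds the contribution of these sites to $\langle t_L\rangle$ by $C\mathcal N$. This constant is independent of both $J$ and $F\ge F_c$.

For the exceptional sites, constants may depend on $F$. Bound the indicator of $B_\pm>1$ by $\sum_ye^{\theta[V(y)-V(x)]}$, with $\theta$ small and $y$ on the straight part. Equations (8), (9), (13) and (14) give

$$\sum_x\langle p\,1_{\rm exc}\rangle\le CL\,(e^{-\kappa J}+J^3L^{-1/3}).$$

Choose $0<\delta\le1$ with $(1+\delta)F_c<F$. By convexity,

$$S^{1+\delta}\le C\sum_j(1+j)^2e^{(1+\delta)[V(x+j\hat z)-V(x)]}.$$

Equations (13)–(15) then give $\sum_x\langle pS^{1+\delta}\rangle\le CL$. By Hölder's inequality,

$$\sum_x\langle pS\,1_{\rm exc}\rangle\le CL\,(e^{-\kappa J}+J^3L^{-1/3})^{\delta/(1+\delta)}.$$

Divide by $L$, let $L\to\infty$, and then let $J\to\infty$. The exceptional contribution vanishes, which proves Eq. (12).

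**Lower bound.** Let $F<F_c$ and $\eta=(F_c-F)/2F_c$. Take $x_0$ on the axis $\rho=0$ at $z_0=\lfloor(1-\eta)L\rfloor$. Denote by $\langle\cdot\rangle_*$ the average with configurations reweighted in proportion to $e^{-U(x_0)}$. The charges remain independent under this weight. One term of Eq. (4) gives

$$\langle t_L\rangle\ge e^{F_cL\eta(1-\eta)+Fz_0+O(1)}\,\langle p(x_0)R(x_0)\rangle_*.\tag{18}$$

Enclose $x_0$ in a box of lateral radius $L^2$. Bonds to the collector have conductance at most $e^{FL}$, because $U=0$ there. On the side walls $\langle U\rangle_*$ is negligible by Eq. (8), and $|U|\le L^{2/3}$ with probability tending to one. The total conductance of the boundary bonds is then at most $e^{FL+o(L)}$, so $R(x_0)\ge e^{-FL-o(L)}$.

Appendix C shows that $\langle-\ln p(x_0)\rangle_*=o(L)$. By Markov's inequality, $p(x_0)\ge e^{-o(L)}$ with probability tending to one. Hence

$$\liminf L^{-1}\ln\langle t_L\rangle\ge F_c\eta(1-\eta)-F\eta=(F_c-F)^2/4F_c,$$

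which completes the proof of Eq. (11).

The two bounds have a simple meaning. In the bulk a carrier can go around a barrier, as Eq. (17) shows. Near the collector the barrier is the equipotential electrode itself, and no detour helps.

### C. Charged film

For $c_1\ne0$ we prove that

$$\ln\langle t_L\rangle=\frac\pi2\lambda|c_1|L^2-\frac{FL}{2}-\mathrm{sgn}(c_1)\left[\frac{F_cL}{4}-\frac{2\pi}{3}\lambda^3c_3\ln L\right]+O(1).\tag{19}$$

The method is the potential theory of metastability [14], applied per unit area.

Write $f_z$ for the value of a function $f$ at height $z$ on the axis, and put $W_z=\langle w_z\rangle$. Equations (7) and (9) give

$$\ln W_z=Fz-\left(2\pi\lambda c_1-\frac{F_c}{L}\right)z(L-z)-\frac{2\pi}{3}\lambda^3c_3\ln(1+d)+O(1).\tag{20}$$

Define the well plane $m$ and the barrier plane $s$ by

$$(m,s)=(0,\lfloor L/2\rfloor)\ \text{ for }c_1>0,\qquad(m,s)=(\lfloor L/2\rfloor,L)\ \text{ for }c_1<0.$$

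Equation (19) is equivalent to $\langle t_L\rangle\asymp W_m/W_s$, where $\asymp$ denotes equality up to bounded factors. From Eq. (20),

$$e^{-CL}W_s\le W_z\le e^{CL}W_m,\qquad W_m/W_s\ge e^{\kappa L^2},\qquad\sum_{z\le s}W_z\asymp W_m.\tag{21}$$

By Eq. (9), every fixed positive or negative moment of $w_z/W_z$ is at most $e^{CL}$. We also have

$$\sum_{z\ge m}\langle w_s^2/w_z\rangle\le CW_s.\tag{22}$$

To see this, put $j=|z-s|$ and apply Eq. (9) to $\ln(\langle w_s^2/w_z\rangle/W_s)$. The first cumulant contributes at most $-\kappa j^2+C(1+j)$. The applied field and the second cumulant contribute $O(1+j)$. The third contributes at most $C\sum_n|g_z-g_s|(g_z+g_s)^2\le C\sqrt j$, by Eq. (8). The resulting series converges.

**Averaging over a plane.** Consider bounded random functions $f$ that vanish on the collector and shift with the charges under lateral translations. Let $\mathcal E(f,f')$ be the sum of $\langle k\nabla f\nabla f'\rangle$ over the bonds of one column, counting each lateral bond once up to translation. Write $\mathcal E(f)=\mathcal E(f,f)$.

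For a fixed path $\gamma$ from $x$ to $y$, with resistance $R_\gamma=\sum_\gamma1/k$, and any random variable $Y$, the Cauchy–Schwarz inequality gives

$$\langle|Y|\,|f(x)-f(y)|\rangle\le\left[n_\gamma\,\mathcal E(f)\,\langle Y^2R_\gamma\rangle\right]^{1/2}.\tag{23}$$

Here $n_\gamma=1$ for a path along a column. For a lateral path, $n_\gamma$ is its length.

We claim that for $Y=w_z/W_z$, uniformly in $z$ and $f$,

$$|\langle(Y-1)f_m\rangle|\le o(1)\sqrt{\mathcal E(f)/W_s}.\tag{24}$$

Let a bar denote the average over lateral shifts in a centred square of radius $N=\lceil\exp L^{15/8}\rceil$. By stationarity,

$$\langle(Y-1)f_m\rangle=\langle Y(f_m-\bar f_m)\rangle+\langle(\bar Y-1)f_m\rangle.$$

Equation (23), with paths in the plane $m$, bounds the first term by $Ne^{CL}\sqrt{\mathcal E(f)/W_m}$.

For the second term, the cumulant generating function of $q_n$ has a bounded second derivative. Therefore $|\ln\langle Y(x)Y(y)\rangle|\le C\sum_ng(x,n)g(y,n)$, and Eq. (8) gives $\langle(\bar Y-1)^2\rangle\le e^{CL}/N^2$. Along the column from $m$ to the collector,

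$$\langle(\bar Y-1)^2R_\gamma\rangle\le\langle(\bar Y-1)^2\rangle^{1/2}\langle(\bar Y-1)^2R_\gamma^2\rangle^{1/2}\le\frac{e^{CL}}{NW_s}.$$

Equations (23) and (21) now give Eq. (24).

**Resistance of the barrier.** Let $\varphi$ be the network voltage when unit current enters every site of the plane $m$. Let $\tau(x)$ be the mean lifetime starting from $x$. Summation by parts gives

$$\mathcal E(\varphi,f)=\langle f_m\rangle,\qquad\mathcal E(\tau,f)=\sum_z\langle w_zf_z\rangle.\tag{25}$$

The choice $f=1_{z<s}$ has $\mathcal E(f)\le W_s$ and $\mathcal E(\varphi,f)=1$. Hence $\mathcal E(\varphi)\ge1/W_s$.

Conversely, take $Y=w_s/W_s$. Equations (22)–(24), with the column from $m$ to the collector, give $\mathcal E(\varphi)=\langle\varphi_m\rangle\le C\sqrt{\mathcal E(\varphi)/W_s}$. Thus

$$\langle\varphi_m\rangle=\mathcal E(\varphi)\asymp1/W_s.$$

**Lifetime in the well.** By Eq. (25), $\langle\tau_m\rangle=\sum_z\langle w_z\varphi_z\rangle$. Replace $\varphi_z$ by $\varphi_m$ for $z\le s$, and by zero for $z>s$. The corresponding column paths have $W_{z'}\ge e^{-CL}W_z$ at every point. By Eq. (23), the total error is at most $e^{CL}\sqrt{W_m/W_s}$, which is negligible. Equations (24) and (21) then give

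$$\langle\tau_m\rangle\asymp\sum_{z\le s}W_z/W_s\asymp W_m/W_s.$$

This proves Eq. (19) for $c_1>0$, where $m=0$.

**Descent into the well for $c_1<0$.** For $z<m$, the mean increments of $V$ along a column are bounded above. By Eq. (10), except with probability $e^{-L^{9/4}}$, every column within lateral distance $N$ has $\Xi\le L^{7/4}$. A straight run to the plane $m$ then succeeds with probability at least $e^{-2L^{7/4}}$.

The carrier therefore reaches that plane within $N$ hops, except with probability $2e^{-L^{9/4}}$. These exceptions are negligible because $\tau\le e^{CL^2}$. Each hop takes a mean time of at most $e^{CL}$, so

$$|\langle\tau_0\rangle-\langle\tau_m\rangle|\le Ne^{CL}+\sum_{|\rho|\le N}\langle|\tau(\rho,m)-\tau_m|\rangle+o(1).$$

Equations (23) and (25), with columns to the collector, give $\mathcal E(\tau)\le e^{CL}W_m^2$. A further use of Eq. (23) bounds the last sum by $N^3e^{CL}\sqrt{W_m}=o(W_m/W_s)$. This completes the proof of Eq. (19).

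### D. Which approximation fails, and where?

For the neutral film, non-Gaussian terms affect neither $F_c$ nor the rate (11), at any concentration. The 1D approximation misses the jump. The jump is not a lattice effect: for hopping along one line, $wR\ge S-1$, and the mean time per site diverges as $F\downarrow F_c$.

For the charged film, the Gaussian approximation loses a power of $L$, given by the $c_3$ term in Eq. (19). The 1D approximation is the more serious one. For $c_1>0$ it overestimates the time by $e^{F_cL/2}$, up to powers of $L$. A carrier confined to a line must cross the barrier wherever it meets it, whereas a 3D carrier finds the low passes. For $c_1<0$ disorder deepens the well in both models, and the linear terms agree.

## IV. TRANSIT TIME BETWEEN ROUGH ELECTRODES

### A. Exact stationary solution

As in Ref. 6, consider drift and diffusion between equipotential surfaces $z=h_0(\rho)$ and $z=L+h_L(\rho)$, with no other disorder. Let the profiles be smooth, have zero mean, and be periodic with a cell of arbitrary area $A$. The electrodes must not touch, but the roughness need not be small.

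The carrier energy is $V=-FLu$, where $u$ is harmonic, with $u=0$ on the injector and $u=1$ on the collector. The carrier density

$$\varrho=1-e^{-FL(1-u)}$$

vanishes on the collector. Its flux is $-D(\nabla\varrho+\varrho\nabla V)=DFL\nabla u$, which has no divergence. It is therefore the exact stationary density for injection proportional to the local surface field.

The mean transit time is the stored number of carriers divided by the current, as in the residence time theorem [15]. The stored number per cell is at most $AL$. The current is $DFL\int|\nabla u|^2$, and the Cauchy–Schwarz and Jensen inequalities give

$$\int|\nabla u|^2\ge\int\frac{d^2\rho}{L+h_L-h_0}\ge\frac AL.$$

Hence $t_L\le L/DF$. The mean time is linear in the injection distribution. If that distribution is at most $\Theta$ times the normalized surface field, then

$$t_L\le\Theta\,\frac{L}{DF}\qquad\text{for every }F>0.\tag{26}$$

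For injection proportional to the field, $\Theta=1$ for all profiles, so the bound survives any averaging over roughness. For uniform injection, $\Theta$ is the ratio of the mean surface field to its minimum. It is finite for each profile by Hopf's lemma, and it does not depend on the voltage. In neither case does the mobility collapse.

In fact $\partial_zu$ is harmonic and positive on both electrodes, so it is positive everywhere. The exact potential has no barriers along a column. Such barriers arise only from the Gaussian tails of the first-order potential.

### B. What do the results mean for measurements?

Equations (11), (12) and (19) concern one carrier in a thick film, and we have not estimated the thickness at which they set in. The lower bound in Eq. (11) comes from rare configurations. It therefore describes the late tail of the arrival times and need not describe the plateau of a photocurrent.

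Equation (19) predicts that positive and negative backgrounds of equal density give different transit times. Equation (26) agrees with the remark in Ref. 6 that the predicted collapse had not been seen. We have not treated intrinsic molecular disorder, which Ref. 6 included in its numerical example for rough electrodes.

## V. CONCLUSIONS

We have determined the thickness dependence of the mean transit time for 3D hopping among static point charges. In a neutral film the collector makes the 1D critical field exact, while detours in the bulk make the transition discontinuous. In a charged film the time is fixed, up to a bounded factor, by the plane-averaged Boltzmann weight, and it depends on the sign of the background. Electrode roughness alone does not cause a mobility collapse. The size of the jump and the growth of $\langle t_L\rangle$ exactly at $F_c$, beyond Eq. (11), remain open.

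## APPENDIX A: SUMS OF THE GREEN FUNCTION

The maximum principle gives $0\le g\le1/|x-n|$. The Bessel series for $g$ in Ref. 6 gives $g\le CL^{-1}e^{-\pi\rho/L}$ at lateral distance $\rho\ge L$. Odd reflection continues $g$ harmonically in each argument, and no image of $n$ is closer to $x$ than $n$ itself. Interior derivative estimates for harmonic functions then give Eq. (6).

With integrals in place of sums, the first two formulas of Eq. (7) are exact [6]. Replacing the integral over a cell by its central value makes an error bounded by second derivatives of the integrand. For a harmonic integrand the error is bounded by fourth derivatives. By Eq. (6) these errors are summable, and cells next to a singularity contribute $O(1)$.

The regular part $1/|x-n|-g$ is harmonic and lies between $0$ and $1/d$. For $|x-n|\ge2d$, integrating Eq. (6) from the electrode gives $g\le Cd/|x-n|^2$. These two facts give the third formula of Eq. (7).

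Finally, suppose that $\sum\nu_i=0$, that $|x_i-x|\le r$, and that $d\ge(2r)^3$. Then

$$\sum_n\phi_n^2=-2\pi\sum_{i,j}\nu_i\nu_j|x_i-x_j|+O(1).\tag{A1}$$

In free space the corresponding integral equals the first term exactly, since $\int(|n|^{-1}-|n-y|^{-1})^2d^3n=4\pi|y|$. The electrodes change $\phi$ by $O(r/d^2)$ within distance $d/2$ of $x$. Farther away, both versions of $\phi$ are $O(r/|x-n|^2)$. The change in $L^2$ norm is thus $O(r/\sqrt d)$, while the norm itself is $O(\sqrt r)$. This proves Eq. (A1).

## APPENDIX B: SITES VISITED IN A NEUTRAL MEDIUM

The first two parts of this appendix also apply to an infinite neutral medium, with $g=1/|x-n|$ and $U(0)$ subtracted. There the carrier is stopped on leaving a finite box.

### 1. Decoupling the carrier from nearby charges

We prove that

$$\langle p(x)e^X\rangle\le\langle e^X\rangle\sum_y\Gamma_r(y-x)\langle p(y)\rangle,\qquad\Gamma_r\ge0,\quad\sum_y\Gamma_r(y)\le Cr^C.\tag{B1}$$

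This implies Eq. (13). The idea is to resample the charges near $x$ while preserving total charge and dipole moment, so that a distant carrier hardly notices.

**One scale.** Let $B$ contain the cells in the cube of radius $\ell$ about $x$, and put $K=\ell^9$. To each $n\in B$ attach the $K$ triples

$$(n+v,\ n+v',\ n+v+v'),\qquad v=3j\ell\hat x,\quad v'=3j\ell\hat y,\quad j=1,\dots,K.$$

They are disjoint from one another and from $B$. Call a triple *active* if its charges are $\sigma(1,1,-1)$ with $\sigma=0$ or $1$. Given that it is active, $\sigma=1$ has a fixed probability $\vartheta\in(0,1)$. Let $K_n$ be the number of active triples attached to $n$, and put $S_n=q_n+\sum\sigma$.

Condition on the data $\mathcal G$ consisting of the list of active triples, all the $S_n$, and all charges outside $B$ and the active triples. Call the scale *regular* if, for every $n\in B$,

$$K_n\ge\kappa K,\qquad|S_n-\vartheta K_n|\le K^{2/3}.$$

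For small $\kappa$, binomial tail bounds show that this fails with probability at most $C\ell^3e^{-\kappa\ell^3}$.

Given $\mathcal G$, the $q_n$ in $B$ are independent. Their original probabilities are reweighted by the binomial probability of $S_n-q_n$. At a regular scale, adjacent binomial probabilities have ratio $1+O(\ell^{-3})$. There are $O(\ell^3)$ cells, so every function $Y\ge0$ of the charges in $B$ obeys $\langle Y|\mathcal G\rangle\le C\langle Y\rangle$.

Two configurations with the same $\mathcal G$ differ by at most $C\ell^{12}$ quadrupoles of size $C\ell^{10}$. By Eq. (6), their fields at a site $y$ beyond distance $\ell^{32}$ differ by at most $C\ell^{32}|y-x|^{-4}$. The sum over these sites is bounded.

Let $P$ be the probability of visiting the cube of radius $\ell^{32}$ about $x$. The stability property of Sec. II gives $P\le C\langle P|\mathcal G\rangle$. Therefore

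$$\langle P\,Y\,1_{\rm regular}\rangle\le C\langle P\rangle\langle Y\rangle.\tag{B2}$$

**All scales.** Let $\ell_0$ be an integer comparable to $r^8$ and larger than a suitable constant. Put $\ell_{k+1}=\ell_k^{32}$, and define $B_k$ and $P_k$ at scale $\ell_k$. Write $X=\sum X_k$, where $X_0$ comes from $B_0$ and $X_k$ from $B_k\setminus B_{k-1}$.

For $k\ge1$, let $D_k$ be the event that scale $k-1$ is irregular or $|X_k|>2^{-k}$. Let $D_0$ be the certain event. Each $D_k$ depends only on the charges in $B_k$. The squared coefficients of $X_k$ sum to at most $Cr^2/\ell_{k-1}$, so

$$\mathrm{Prob}(D_k)\le C\exp(-\kappa\ell_{k-1}^{1/4}).$$

Almost surely there is a last $k$ for which $D_k$ occurs. That scale is regular, and $X\le X_0+\dots+X_k+1$. Since $p(x)\le P_k$, Eq. (B2) gives

$$\langle p(x)e^X\rangle\le C\sum_k\langle P_k\rangle\left\langle1_{D_k}e^{X_0+\dots+X_k}\right\rangle.$$

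For $k=0$ the last average is at most $\langle e^X\rangle$, by independence and Jensen's inequality. For $k\ge1$ it is at most

$$e^{Cr}\,\mathrm{Prob}(D_k)^{1/2}\le C\exp(-\kappa\ell_{k-1}^{1/4}),$$

because $\ell_0^{1/4}\ge\kappa r^2$. Also $\langle e^X\rangle\ge1$. Bounding $P_k$ by the sum of $p(y)$ over its cube proves Eq. (B1). No constant depends on $F$.

### 2. Counting good sites

Put $F_0=\min(F,F_c)$. Call $x$ *good* if $U(x+j\hat z)-U(x)\le H+F_0j/2$ for all $j\ge0$ with $x+j\hat z$ in the medium. Apply the exponential Chebyshev inequality with $\theta=F_0/4F_c$, using Eqs. (15) and (B1). For a large constant $H$ we obtain

$$\langle p(x)\rangle\le\langle p(x)1_{\rm good}\rangle+\sum_y\Gamma(y-x)\langle p(y)\rangle,\qquad\sum_y\Gamma(y)\le\tfrac12.\tag{B3}$$

Now fix the charges. Start the carrier at any site $o$ of a finite set $\Lambda$ of non-collector sites, and stop it on leaving $\Lambda$. We claim that, for any energy interval $I=[V_1,V_2]$,

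$$\sum_{x\in\Lambda\ {\rm good},\ V(x)\in I}p(x)\le C\,(1+V_2-V_1+\ln|\Lambda|).\tag{B4}$$

The proof takes the square root of a Green function, as in the theory of Hardy inequalities [16].

Let $w(x)\psi(x)$ be the mean time spent at $x$, and let $\mathcal D(f,f')=\sum_{\rm bonds}k\nabla f\nabla f'$. Then $\mathcal D(\psi,f)=f(o)$ for $f$ vanishing outside $\Lambda$. Put

$$\delta=e^{V_1}/|\Lambda|,\qquad\tilde\psi=\min(\psi,e^{V_2})+\delta,\qquad f=\sqrt{\tilde\psi}-\sqrt\delta.$$

The inequality $4(\sqrt\alpha-\sqrt\beta)^2\le(\alpha-\beta)\ln(\alpha/\beta)$ gives

$$4\mathcal D(f,f)\le\mathcal D(\psi,\ln(\tilde\psi/\delta))\le\ln(1+e^{V_2-V_1}|\Lambda|).$$

At a good site, the $j$th bond downstream has $w(x)/k_j\le e^{H-F_0j/2}$. The Cauchy–Schwarz inequality along the column gives

$$w(x)f(x)^2\le C\sum_je^{-F_0j/4}k_j(\nabla f)_j^2.$$

Hence $\sum_{\rm good}wf^2\le C\mathcal D(f,f)$.

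Every visit lasts at least $1/6$ on average, and $p\le1$. So when $V(x)\in I$,

$$p(x)\le6w\tilde\psi\le12wf^2+12/|\Lambda|.$$

Summation proves Eq. (B4).

### 3. Proof of Eq. (14)

By Sec. III A, $\mathcal N$ is finite. With a large enough constant, a box of lateral radius $e^{CL^2}$ about the starting site is left before absorption with probability at most $1/2$. All energies lie in an interval of length $CL^2$. Applying Eq. (B4) to successive boxes shows that the mean number of good sites visited is at most $CL^2$, for any start and any charges. Equation (B3) then gives $\mathcal N\le CL^2$.

Consequently the carrier leaves the box of lateral radius $L^4$ with probability at most $CL^{-2}$. Good sites visited afterwards contribute $O(1)$.

Inside this box $|U|\le L^{2/3}$, except with probability $e^{-\kappa L^{1/3}}$. Equation (B4) now bounds the good sites by $C(1+F)L$ in total and by $CL^{2/3}$ in each plane. Summing Eq. (B3) over all sites gives the first bound in Eq. (14). Summing it over one plane and maximizing over planes gives the second.

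## APPENDIX C: PROBABILITY OF ENTERING THE TRAP

Let $\Phi(x,y)$ be minus the logarithm of the probability that a carrier starting at $x$ visits $y$. It satisfies the triangle inequality. It is at most $\sum(\ln6+|\nabla V|)$ along any path from $x$ to $y$.

### 1. Infinite medium

We use directional decay rates, as introduced for random walks in random environments by Zerner [17]. Kingman's theorem [18] states that an integrable, nonnegative, stationary subadditive sequence, divided by its length, converges almost surely and in mean. The limit is constant for an ergodic shift. Thus

$$\Phi(0,jv)/j\to\chi(v),\qquad v\in\mathbb Z^3.$$

The function $\chi$ is subadditive and positively homogeneous. It is also unchanged when the lateral components of $v$ are reversed. Hence $\chi(v)\ge v_z\chi(\hat z)$ for $v_z>0$.

We claim that $\chi(\hat z)=0$ for every $F>0$. Suppose otherwise. Consider the exit from the box with $|z|<b$ and lateral radius $Ab$, where $A$ is a fixed integer and $b\to\infty$.

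*Front face.* Put $b=jQ$, with $Q$ a fixed integer. Every site $y$ of this face is joined by two segments of length at most $j$ to one of finitely many points $jv$ with $v_z=Q$. By Eq. (10), with probability tending to one, $\Phi(y,jv)\le Cj$ for all such $y$, with $C$ independent of $Q$. For large $Q$,

$$\Phi(0,y)\ge b\chi(\hat z)-o(b)-Cb/Q\ge b\chi(\hat z)/2.$$

The probability of exit through this face therefore tends to zero.

*Back face.* The probability of exit at $y$ is at most $w(y)\psi(0)$, with $\psi$ as in Appendix B. By Eq. (5), $\psi(0)\le2\sum_je^{V(j\hat z)}$, which is almost surely finite. With probability tending to one, $w(y)\le e^{-Fb/2}$ on the whole face. This exit probability also tends to zero.

*Side faces.* The mean maximum of $|U|$ in the box is $o(b)$. Equations (B3) and (B4) bound the mean number of visited sites by $Cb$ for large $b$, with $C$ independent of $A$. A side exit requires $Ab$ distinct sites, so its probability is at most $C/A$.

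For $A>2C$ the exit probabilities cannot sum to one. This contradiction proves $\chi(\hat z)=0$.

### 2. Reweighted film

Define $\Phi_M(x,y)$ like $\Phi$, but kill the carrier when it leaves the cube of radius $M$ about $x$. Fix integers $M>b$. Then $-\ln p(x_0)$ is at most the sum of $\Phi_M(x,x+b\hat z)$ over consecutive segments of the axis, plus the cost of fewer than $b$ remaining hops.

Write $g_0(n)=g(x_0,n)$. Under the reweighting,

$$\langle q_n\rangle_*=-\lambda c_2g_0(n)+O(g_0(n)^3).$$

By Eq. (7), $\langle U\rangle_*=-2F_c\eta z+O(1)$ on the axis for $z\le z_0$. The axial increments of $V$, and hence all these costs, have uniformly bounded second moments.

Now let $x$ lie on the axis with $z/L\to\zeta\in(0,1-\eta)$. Consider the increments of $U$ in its $M$-cube.

Their centred parts converge in distribution to those of the infinite neutral medium. Indeed, within any fixed distance $r$ the reweighting and the electrode corrections vanish in the limit. More distant charges contribute variance $O(1/r)$.

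Their means are increments of $-\lambda^2c_2\int g(y,n)g_0(n)\,d^3n$, up to $o(1)$. To check the error, apply Eq. (6) directly within distance $\sqrt L$ of $x$ and of $x_0$, and use the cell estimate of Appendix A elsewhere. By scaling, the integral is $L$ times a function of $y/L$ that is smooth near $\zeta\hat z$ and axially symmetric. Its axial values show that the mean gradient of $U$ tends to $-2F_c\eta\,\hat z$.

The local limit is therefore the infinite neutral medium in the field $F+2F_c\eta=F_c$. The cost $\Phi_M$ is a continuous function of finitely many increments, so dominated convergence gives

$$\limsup_{L\to\infty}\frac{\langle-\ln p(x_0)\rangle_*}{L}\le\frac{\langle\Phi_M(0,b\hat z)\rangle}{b}.$$

The right side refers to the infinite medium. Letting $M\to\infty$ and then $b\to\infty$ turns it into $\chi(\hat z)=0$, as required in Sec. III B.
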